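# Complete isospin relations for four-pion production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isospin relations between $e^+e^-\to4\pi$ and $\tau\to4\pi\nu$ are extended from two integrated rates to the differential distributions. Necessary and sufficient conditions on binned rates are derived. It is shown that the angular distributions in $e^+e^-$ annihilation generically fix all mass distributions in the $\tau$ decays, with no hadronic model. The converse prediction is given in closed form, with a measurable error bound for finite bins in the $2\pi^+2\pi^-$ channel.

## 1. Introduction

The status report on PHOKHARA [1] and the underlying analysis [2] test isospin symmetry in the four-pion channels through the Pais relations [3]

$$
R^\tau(-000)=\tfrac12R(++--),\qquad R^\tau(--+0)=\tfrac12R(++--)+R(+-00). \tag{1}
$$

Their predictions for $\tau$ sub-distributions come from a fitted resonance model. The same two relations are used in the recent comparison [4]. It finds differences of 3.3 to 4.4 standard deviations between ALEPH and $e^+e^-$ data in weighted integrals of the $2\pi^-\pi^+\pi^0$ mode. Finer tests are therefore of practical interest.

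All four amplitudes follow from the amplitude for $\pi^+\pi^-2\pi^0$ [5], or from that for $2\pi^-\pi^+\pi^0$ [6]. These amplitudes are not observable, however, since each assignment of charges to the four momenta is measured only up to its own phase. A dynamical model has thus been regarded as necessary for predicting sub-distributions [7]. For six pions, even the rates cannot be predicted from the integrated cross sections [8].

Convex isospin domains [8,9], inclusive sum rules and bounds [10], and polarization constraints for three amplitudes with zero sum [11] are old subjects. The linear identities below belong to the family treated in [10]. To our knowledge, the completeness statements, the interference formula and the reconstruction of the current are new.

After the notation is fixed (Section 2), we give all isospin conditions on binned rates (Section 3) and on three-pion mass spectra (Section 4). We then obtain the unobserved interference terms from measured tensors (Section 5) and find all sets of channels that determine the current (Section 6). Exact isospin symmetry is assumed throughout.

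## 2. The four-pion current and its observables

Fix momenta $p_1,\dots,p_4$ with sum $Q$, and let $\{i,j,k,l\}=\{1,2,3,4\}$. In the rest frame of $Q$ every matrix element of the conserved current is a complex three-vector. With $a_{ij}=J(p_k,p_l,p_i,p_j)$, the isospin decomposition of [5] reads:

| channel | charges | amplitude | number, up to sign |
|---|---|---|---|
| (a) $e^+e^-\to\pi^+\pi^-2\pi^0$ | $\pi^+(p_i),\ \pi^-(p_j)$ | $a_{ij}=-a_{ji}$ | 6 |
| (b) $\tau^-\to\nu\,2\pi^-\pi^+\pi^0$ | $\pi^+(p_i),\ \pi^0(p_j)$ | $b_{ij}=a_{kj}+a_{lj}$ | 12 |
| (c) $e^+e^-\to2\pi^+2\pi^-$ | $\pi^+(p_i),\ \pi^+(p_j)$ | $c_{ij}=a_{ik}+a_{il}+a_{jk}+a_{jl}$ | 3 |
| (d) $\tau^-\to\nu\,\pi^-3\pi^0$ | $\pi^-(p_i)$ | $d_i=a_{ij}+a_{ik}+a_{il}$ | 4 |

Substitution gives

$$
\sum_i d_i=0,\qquad c_{ij}=d_i+d_j=-(b_{ij}+b_{ji}),\qquad b_{ij}=a_{ji}-d_j, \tag{2}
$$

$$
\sum_{j\ne i}b_{ij}=0,\qquad b_{ij}+b_{ji}+b_{kl}+b_{lk}=0,\qquad 2a_{ij}=b_{kj}+b_{lj}-b_{ij}. \tag{3}
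$$

For non-coplanar momenta we take components in the orthonormal triad built from $\vec p_1,\vec p_2,\vec p_3$. By covariance and parity, these components depend only on the invariants $p_i\cdot p_j$.

On the ordered region $E_1>E_2>E_3>E_4$, any six vector functions $a_{ij}$ define a conserved current that respects these symmetries, Bose symmetry, charge conjugation and isospin. We call such a current *admissible*. Analyticity and unitarity are not imposed.

An amplitude $x$ enters the data through its hadronic tensor $H=xx^\dagger$. Let $n$ be the direction of the beam, or of the $\tau$, in the hadronic frame. For unpolarized leptons the angular distributions are proportional to [7,12]

$$
e^+e^-:\ \ \mathrm{tr}H-n^THn,\qquad
\tau:\ \ \mathrm{tr}H+\Big(\frac{m_\tau^2}{Q^2}-1\Big)n^THn\pm i\epsilon_{rst}H_{rs}n_t .
$$

Thus annihilation measures $\mathrm{Re}\,H$, and $\tau$ decay measures all of $H$.

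For a bin in the invariants, define

$$
\langle x,y\rangle=\frac{\pi}{Q^2}\int_{\rm bin}d\Phi_4\,\mathrm{Re}(x^\dagger y),\qquad \langle x\rangle=\langle x,x\rangle .
$$

The 25 rates of the bin are $A_{ij}=\langle a_{ij}\rangle$, $B_{ij}=\langle b_{ij}\rangle$, $C_{ij}=\langle c_{ij}\rangle$ and $D_i=\langle d_i\rangle$. When the bin is the whole ordered region, their sums over all charge assignments are the $R$ functions in Eq. (1).

## 3. The isospin conditions for binned rates

Put $F_{ij}=B_{ij}-A_{jk}-A_{jl}$. For $m=2,3,4$, with $\{k,l\}$ the complement of $\{1,m\}$, put

$$
\Delta_m=C_{1m}-(B_{1m}+B_{m1}+B_{kl}+B_{lk})+A_{1k}+A_{1l}+A_{mk}+A_{ml}.
$$

On real antisymmetric $4\times4$ matrices $\omega$ define two quadratic forms:

$$
\begin{aligned}
K(\omega)={}&\sum_{i<j}A_{ij}\omega_{ij}^2+\sum_{i\ne j}F_{ij}\,\omega_{kj}\omega_{lj}\\
&+\tfrac13\big[(\Delta_3-\Delta_4)\omega_{12}\omega_{34}+(\Delta_4-\Delta_2)\omega_{13}\omega_{42}+(\Delta_2-\Delta_3)\omega_{14}\omega_{23}\big],\\
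P(\omega)={}&\omega_{12}\omega_{34}+\omega_{13}\omega_{42}+\omega_{14}\omega_{23}.
\end{aligned}
$$

The form $K$ contains only measured quantities.

**Result 1.** *Rates given in disjoint bins of the ordered region, each of positive measure, come from an admissible current if and only if in each bin*

$$
D_j=\sum_{i\ne j}(B_{ij}-A_{ij})\quad(j=1,\dots,4),\qquad C_{12}+C_{13}+C_{14}=\sum_jD_j, \tag{4}
$$

$$
K(uv^T-vu^T)\ge0\quad\text{for all }u,v\in\mathbb R^4. \tag{5}
$$

*Condition (5) holds exactly when the $6\times6$ form $K+tP$ is positive semidefinite for some real $t$.*

*Necessity.* Square $b_{ij}=a_{ji}-d_j$, sum over $i$ and use $\sum_ia_{ji}=d_j$. This gives the first relation in (4). Squaring $c_{1m}=d_1+d_m$ and using $\sum_jd_j=0$ gives the second.

Now consider the Gram matrix of the six $a_{ij}$. Its diagonal entries are the $A_{ij}$. The twelve entries with one shared index follow from $2\langle a_{kj},a_{lj}\rangle=F_{ij}$. The remaining three are

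$$
g_2=\langle a_{12},a_{34}\rangle,\qquad g_3=\langle a_{13},a_{42}\rangle,\qquad g_4=\langle a_{14},a_{23}\rangle .
$$

Expanding $C_{1m}$ gives

$$
\Delta_2=2(g_4-g_3),\qquad\Delta_3=2(g_2-g_4),\qquad\Delta_4=2(g_3-g_2). \tag{6}
$$

Hence

$$
\Big\langle\sum_{i<j}\omega_{ij}a_{ij}\Big\rangle=K(\omega)+tP(\omega),\qquad t=\tfrac23(g_2+g_3+g_4).
$$

The left side is non-negative. The form $P$ vanishes exactly on the matrices $uv^T-vu^T$, which proves (5).

*Existence of $t$.* This is Finsler's lemma, used in the same way by Thorpe for curvature tensors in four dimensions [13]. We recall the proof.

Assume (5), and take $x,y$ with $P(x)=1$ and $P(y)=-1$. The quadratic $P(x+sy)$ has roots $s_1>0>s_2$ with $s_1s_2=-1$. Therefore

$$
0\le -s_2K(x+s_1y)+s_1K(x+s_2y)=(s_1-s_2)\,[K(x)+K(y)].
$$

So there is a $t$ with $\sup_x(-K(x))\le t\le\inf_yK(y)$. For this $t$ we have $K+tP\ge0$.

*Sufficiency.* Write the matrix of $K+tP$ as $ZZ^T$, with $Z$ a real $6\times6$ matrix. Use three columns of $Z$ as the real parts of the components of the $a_{ij}$, and the other three as their imaginary parts. Take these constant in the bin, up to normalization.

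The resulting Gram matrix reproduces the $A_{ij}$ and $B_{ij}$ by construction, and hence the $D_j$ by (4). Equations (4) also imply $\Delta_2+\Delta_3+\Delta_4=0$. Thus (6) holds, and the $C_{1m}$ are reproduced. Different bins can be filled independently. ∎

Summing (4) over $j$ and over the bins returns Eq. (1). The $A_{ij}$, the $B_{ij}$ and two of the $\Delta_m$ are linearly independent functions of the Gram matrix, so there are no further linear relations. In particular, a combination of rates of a single $\tau$ channel can be predicted *linearly* from $e^+e^-$ rates only if it is proportional to the sum over all charge assignments.

## 4. The three-pion mass spectra and the $\omega$ peak

Fix an interval of three-pion mass. For a channel $X$, let $\rho_X^q$ be its $R$ function with each event weighted by the number of pions of charge $q$ whose recoil mass lies in that interval. This is one bin of an ordinary three-pion mass histogram.

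**Result 2.** *The eight spectra obey*

$$
\rho_b^0=\rho_a^++\rho_d^-,\qquad \rho_c^+=\rho_d^-+\rho_d^0,\qquad \rho_b^-+\rho_b^+=\rho_a^0+\rho_a^++\rho_d^0, \tag{7}
$$

*together with $\rho_d^-\ge0$ and $\rho_b^+\le\frac32\rho_a^0$. Moreover, the three numbers*

$$
\rho_a^+-\tfrac13\rho_d^-,\qquad \rho_b^+,\qquad \rho_c^+-\tfrac43\rho_d^- \tag{8}
$$

*are the squared sides of a possibly degenerate triangle. For a single interval these conditions are also sufficient, provided that on some open part of phase space exactly one recoil mass lies in the interval. They imply*

$$
\big|\rho_b^--\rho_a^0\big|\le2\sqrt{\rho_a^+\rho_c^+}. \tag{9}
$$

*Derivation.* Drop the energy ordering and let the bin be the set where the recoil mass of pion 1 lies in the interval. Write $[\,\cdot\,]=\frac16\langle\,\cdot\,\rangle$. With indices $k\ne l$ running over $2,3,4$,

$$
\begin{gathered}
\rho_a^+=\sum[a_{1k}],\quad \rho_a^0=\sum[a_{kl}],\quad \rho_c^+=\sum[c_{1k}],\quad \rho_d^-=[d_1],\quad \rho_d^0=\sum[d_k],\\
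\rho_b^+=\sum[b_{1k}],\quad \rho_b^0=\sum[b_{k1}],\quad \rho_b^-=\sum[b_{kl}].
\end{gathered}
$$

The identities (4) hold pointwise, and (7) follows from them.

Set $\xi_k=a_{1k}-d_1/3$ and $y=a_{23}+a_{34}+a_{42}$. Then $d_1$, $y$, $\xi_k$ and $b_{1k}$ are linear coordinates for the six amplitudes, restricted only by $\sum\xi_k=\sum b_{1k}=0$. From (2),

$$
\rho_a^+=\tfrac13[d_1]+\sum[\xi_k],\qquad
\rho_c^+=\tfrac43[d_1]+\sum[\xi_k+b_{1k}],\qquad
\rho_a^0=\tfrac23\big([y]+\rho_b^+\big).
$$

The numbers (8) are therefore the squared norms of $(\xi_k)$, $(b_{1k})$ and their sum. The other two inequalities state that $[d_1]\ge0$ and $[y]\ge0$. Any such norms can be realized by a current supported where exactly one pion is counted, which proves sufficiency.

Finally, $b_{1k}=-a_{1k}-d_k$ and (7) give $\rho_b^--\rho_a^0=-2\sum[a_{1k},d_k]$. The Schwarz inequality and $\rho_d^0\le\rho_c^+$ give (9). ∎

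The left side of (9) compares the $\pi^+\pi^-\pi^0$ mass spectra in $\tau$ decay and in annihilation. The right side involves only charged three-pion combinations, which have no $\omega$ peak. The $\omega$ region in $\tau$ decay is thus bounded by $e^+e^-$ histograms alone, without separating signal from background.

The bound is optimal whenever $\big(\sqrt{\rho_a^+}+\sqrt{\rho_c^+}\big)^2\le\frac32\rho_a^0$, as happens under a large $\omega$ peak. Both ends are then reached, with $\rho_d^-=0$ and a degenerate triangle.

## 5. The interference terms from the measured tensors

The restriction to linear predictions can be lifted, because the current has three components and the relations in (2) and (3) are short.

**Lemma 1.** *Let $u_1,\dots,u_r$ be vector functions with zero sum. Let $U_{kl}$ be the integral of $u_ku_l^\dagger$ over a bin, or its value at one point. Put $U_k=U_{kk}$ and $S=\sum_kU_k$, and let $S^{-1}$ be the inverse on the range of $S$. Then*

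$$
\mathcal E_k=\Big(1-\frac1r\Big)U_k-U_kS^{-1}U_k
$$

*is positive semidefinite, and for $k\ne l$ and all $v,v'\in\mathbb C^3$*

$$
\big|v^\dagger\big(U_{kl}+rU_kS^{-1}U_l\big)v'\big|^2\le r^2\,(v^\dagger\mathcal E_kv)\,(v'^\dagger\mathcal E_lv'). \tag{10}
$$

*At a point where the $u_k$ span $r-1$ dimensions, all $\mathcal E_k$ vanish and*

$$
u_ku_l^\dagger=-r\,U_kS^{-1}U_l,\qquad \mathrm{tr}(S^{-1}U_k)=1-\frac1r . \tag{11}
$$

*Proof.* Let $\mathcal H$ be the space of square-integrable scalar functions on the bin. Define $M_k:\mathcal H\to\mathbb C^3$ by $M_k\phi=\int u_k\phi$, so that $M_kM_l^\dagger=U_{kl}$.

For $M=(M_1,\dots,M_r)$, the operator $M^\dagger S^{-1}M$ is the orthogonal projector onto the range of $M^\dagger$. Since $\sum_ku_k=0$, this range lies in the subspace $\sum_k\phi_k=0$ of $\mathcal H^r$. The projector onto that subspace has blocks $\delta_{kl}-1/r$. Hence

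$$
\Omega_{kl}=\delta_{kl}-\frac1r-M_k^\dagger S^{-1}M_l
$$

is itself a projector. We have $M_k\Omega_{kk}M_k^\dagger=\mathcal E_k$, and for $k\neq l$

$$
M_k\Omega_{kl}M_l^\dagger=-\frac1r\big(U_{kl}+rU_kS^{-1}U_l\big).
$$

Equation (10) is the Schwarz inequality for $\Omega$.

At one point $\mathcal H=\mathbb C$. If the span has dimension $r-1$, the two projectors have equal rank, so $\Omega=0$. This gives (11). ∎

Let $\mathsf B_{ij}$ be the tensor $b_{ij}b_{ij}^\dagger$ integrated over the bin, normalized so that $\mathrm{tr}\,\mathsf B_{ij}=B_{ij}$. Apply the lemma to $(b_{12},b_{21},b_{34},b_{43})$, use $c_{12}=-(b_{12}+b_{21})$, and sum (10) over an orthonormal basis.

**Result 3.** *For every bin and every admissible current,*

$$
\Big|\,C_{12}-B_{12}-B_{21}+8\,\mathrm{Re}\,\mathrm{tr}\big(\mathsf B_{12}S^{-1}\mathsf B_{21}\big)\Big|\le8\sqrt{\mathrm{tr}\,\mathcal E_{12}\;\mathrm{tr}\,\mathcal E_{21}}, \tag{12}
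$$

*where $S=\mathsf B_{12}+\mathsf B_{21}+\mathsf B_{34}+\mathsf B_{43}$ and $\mathcal E_{ij}=\frac34\mathsf B_{ij}-\mathsf B_{ij}S^{-1}\mathsf B_{ij}$. The same holds with the four $\mathsf B$'s replaced, in order, by the tensors of $d_1,\dots,d_4$. Permuting the labels gives $C_{13}$ and $C_{14}$.*

Either $\tau$ channel therefore predicts the differential $2\pi^+2\pi^-$ cross section, with an error bound computed from the same $\tau$ data.

The relative error bound is $O(h^2)$ for a bin of size $h$ around a point where the current is smooth and $S$ is invertible. To see this, write each $u_k$ as its bin average plus a fluctuation of order $h$. The averaged tensors differ from the tensors of the averaged vectors by $O(h^2)$. The matrices $\mathcal E_k$ depend smoothly on the tensors and vanish for the averaged vectors.

At such a point, Eq. (11) also gives $\mathrm{tr}(S^{-1}\mathsf B_{12})=3/4$. This is a test within one decay channel, independent of its normalization.

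## 6. The reconstruction of the current

Call a set of channels *complete* at a non-coplanar kinematic point if its measured tensors fix all six $a_{ij}$ up to a common phase and, at most, a common complex conjugation. A complete set fixes $\mathrm{Re}\,H$ for every charge assignment in every channel. If this holds almost everywhere, it fixes all mass distributions.

**Result 4.** *For all $(a_{ij})\in\mathbb C^{18}$ outside a proper real algebraic subset, a set of channels is complete if and only if it contains (b), or contains (a) together with another channel. In particular, the two unpolarized $e^+e^-$ channels are complete.*

Since annihilation measures only $\mathrm{Re}\,H$, we need a second lemma.

**Lemma 2.** *Let $x_0=x_1+\dots+x_s$ with $x_j\in\mathbb C^3$ and $s\le5$. Let $x_j'$ satisfy the same relation, with $\mathrm{Re}(x_j'x_j'^\dagger)=\mathrm{Re}(x_jx_j^\dagger)$ for $j=0,\dots,s$. For $(x_1,\dots,x_s)$ outside a proper real algebraic subset, the $x_j'$ differ from the $x_j$ by a common phase and possibly a common conjugation.*

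*Proof.* Let $X_j=(\mathrm{Re}\,x_j,\mathrm{Im}\,x_j)$, a real $3\times2$ matrix. The data fix $X_jX_j^T$, so $X_j'=X_jO_j$ with $O_j\in O(2)$. Rotations correspond to phases, and reflections to conjugation combined with a phase.

After a common transformation we may take $O_0=1$. Then

$$
(X_1\cdots X_s)\,\Gamma=0,
$$

where $\Gamma$ is the $2s\times2$ matrix with blocks $O_j-1$. For fixed $\Gamma$ this imposes $3\,\mathrm{rank}\,\Gamma$ independent real conditions.

- If the rank is two, there are six conditions and at most $s\le5$ parameters in $\Gamma$.
- If the rank is one, all $O_j$ fix one unit vector. Each is then the identity or the reflection fixing that vector. There are three conditions and one parameter.

The $(X_j)$ admitting some $\Gamma\ne0$ thus form a semialgebraic set of dimension less than $6s$. Such a set lies in a proper algebraic subset. Outside it, all $O_j$ coincide. ∎

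*Proof of Result 4.*

*Channel (b).* Suppose that each triple $(b_{ij})_{j\ne i}$ spans a plane and that $b_{12},b_{21},b_{34},b_{43}$ span $\mathbb C^3$. These are rank conditions on measured matrices $S$.

By (3), Eq. (11) with $r=3$ fixes each of the four triples up to one phase. The quadruple contains one non-zero member of each triple, so Eq. (11) with $r=4$ fixes their relative phases. The last relation in (3) then gives the $a_{ij}$ explicitly, up to a common phase.

The rank conditions hold for $a_{ij}=\vec p_i-\vec p_j$, where $b_{ij}=-(\vec p_i+3\vec p_j)$. They therefore hold outside a proper algebraic subset.

*Channels (a) and (c).* Apply Lemma 2 to

$$
c_{12}=a_{13}+a_{14}+a_{23}+a_{24},\qquad c_{13}=a_{12}+a_{14}+a_{32}+a_{34}.
$$

The two sums contain all six amplitudes and share $a_{14}$. Hence all six matrices $O$ are equal.

*Channels (a) and (d).* Argue in the same way with the overlapping sums $d_1$, $d_2$ and $d_3$.

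*The remaining sets.* Channel (a) alone is unchanged when only $a_{13}$ is multiplied by a phase. This alters $|b_{43}|^2=|a_{13}+a_{23}|^2$ unless $a_{13}^\dagger a_{23}=0$.

Channels (c) and (d) depend only on the $d_i$. These are unchanged when one vector is added to each of $a_{23}$, $a_{34}$ and $a_{42}$, which alters $|a_{23}|^2$. ∎

Two checks show that the exceptional set does not make the result empty for physical currents.

**The regular tetrahedron.** At this configuration the reflection exchanging $\vec p_i$ and $\vec p_j$ reverses $a_{ij}$. By permutation symmetry, every current then has the form $a_{ij}=f(Q^2)(\vec p_i-\vec p_j)$. If $f\ne0$, the rank conditions for (b) hold there. They then hold almost everywhere on any connected region that contains this point and on which the current is real analytic.

**The lowest-order chiral current.** For this current [6], the $e^+e^-$ reconstruction is unique at *every* non-coplanar point. Up to a constant,

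$$
a_{ij}=\sigma_{kl}(r_i-r_j),\qquad \sigma_{kl}=(p_k+p_l)^2-m_\pi^2>0,\qquad r_i=\frac{\vec p_i}{Q^2-2Q\cdot p_i}.
$$

The only linear relation among the $r_i$ has positive coefficients, so they are affinely independent. The only relation among $a_{13},a_{14},a_{23},a_{24}$ therefore has the coefficients

$$
(n_e)=(1/\sigma_{24},\,-1/\sigma_{23},\,-1/\sigma_{14},\,1/\sigma_{13}).
$$

Since these vectors are real, any other solution multiplies them by phases $\varphi_e$, and $c_{12}$ by a phase $\varphi_0$. It follows that $\varphi_e-\varphi_0=\zeta n_e$ for some $\zeta\in\mathbb C$. The $n_e$ take both signs, so $\zeta\ne0$ would place $\varphi_0$ strictly inside a chord of the unit circle. Hence $\zeta=0$. The same argument applies to $c_{13}$.

The method also reaches six pions, where integrated rates give only bounds [5,8].

**Result 5.** *Outside a proper real algebraic set of current values, the tensors of the three $\tau\to6\pi\nu$ channels determine the six-pion isovector current at a given point, up to a phase. They therefore determine the differential cross sections of all $e^+e^-\to6\pi$ channels at that point.*

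*Proof.* Let $\psi(q)$ be the amplitude for charges $q\in\{-1,0,1\}^6$ with sum $-1$, in the Condon–Shortley convention. Isospin one means $I_-\psi=0$. Explicitly, for each $q'$ with sum $-2$,

$$
\sum_{i:\,q_i'\le0}\psi(q'+e_i)=0, \tag{13}
$$

where $e_i$ raises the charge of pion $i$. This relation has at most six terms.

We show that it is the only linear relation among its terms. Consider isospin-one states formed from one pair $\epsilon=|0-\rangle-|{-}0\rangle$ and two singlet pairs $\delta=|{+}-\rangle+|{-}+\rangle-|00\rangle$.

- If $q'_i=q'_j=-1$, place $\epsilon$ on the pair $(i,j)$.
- If $q_i'=-1$ and $q_j'=0$, place $\delta$ on $(i,j)$.

In both cases the other four pions can be paired so that their factor is non-zero on $q'$. The resulting state is non-zero on exactly the terms $i$ and $j$ of (13), with opposite values. Since $q'$ contains a negative charge, these pairs connect all the terms. Any linear relation among the terms therefore has equal coefficients.

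All but one of the terms are thus independent vectors, and Lemma 2 applies to each relation (13). Any two assignments $q$ are connected by successive transfers of one unit of charge, and each transfer stays within one relation. All $\psi(q)$ are therefore fixed up to a common phase and conjugation.

The conjugation is excluded by any tensor with non-zero imaginary part. An isospin rotation gives the neutral current. ∎

## 7. Conclusions

The two integrated relations (1) have been replaced by the complete set of isospin conditions on binned four-pion rates. These include a bound on the $\omega$ region that needs only three-pion mass histograms. For generic currents, the differential $\tau$ and $e^+e^-$ data predict each other without a resonance model. Equation (12) makes one such prediction rigorous for finite bins.

Results 1–3 need no genericity assumption. Results 4 and 5 hold point by point and require fully differential data. We have not proved that the physical current avoids the exceptional set in the $e^+e^-$ reconstruction beyond lowest chiral order, or in Result 5. The pion mass difference and radiative corrections must be treated separately, as for Eq. (1). No comparison with data was made.

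## References

1. A. Grzelińska, H. Czyż and A. Wapienik, *Status of PHOKHARA*, arXiv:0812.1939.
2. H. Czyż, J. H. Kühn and A. Wapienik, arXiv:0804.0359.
3. A. Pais, Ann. Phys. 9 (1960) 548; F. J. Gilman and S. H. Rhie, Phys. Rev. D 31 (1985) 1066.
4. N. Allen, D. Boito, M. Golterman, K. Maltman, L. M. Mansur and S. Peris, arXiv:2605.12205.
5. J. H. Kühn, Nucl. Phys. Proc. Suppl. 76 (1999) 21; H. Czyż and J. H. Kühn, Eur. Phys. J. C 18 (2001) 497.
6. G. Ecker and R. Unterdorfer, Eur. Phys. J. C 24 (2002) 535.
7. M. Finkemeier and E. Mirkes, hep-ph/9508312.
8. A. Rougé, hep-ph/0303212.
9. L. Michel, Nuovo Cim. 22 (1961) 203.
10. H. J. Lipkin and M. Peshkin, Phys. Rev. Lett. 28 (1972) 862; C. H. Llewellyn Smith and A. Pais, Phys. Rev. Lett. 28 (1972) 865; P. Rotelli and L. G. Suttorp, Phys. Lett. B 40, no. 5 (1972); R. C. E. Devenish, K. Koller, T. F. Walsh and D. H. Schiller, Phys. Lett. B 52 (1974) 97.
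11. M. G. Doncel, L. Michel and P. Minnaert, Phys. Lett. B 38 (1972) 42.
12. J. H. Kühn and E. Mirkes, Z. Phys. C 56 (1992) 661.
13. P. Finsler, Comment. Math. Helv. 9 (1937) 188; J. A. Thorpe, J. Diff. Geom. 5 (1971) 113.
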